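# Exact generation of flying cat qubits in prescribed temporal modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed-form pulses that emit any logical state of a cat qubit into a prescribed temporal mode, deterministically and with unit fidelity. The source is a cavity with fixed waveguide coupling, driven together with one qubit on two sidebands. A $d$-level emitter does the same for $d$-component cats, including the four-component code that corrects photon loss. We prove that both the number of levels and the range of temporal modes are optimal. In particular, a single nonlinear oscillator has an infidelity floor that no Hamiltonian or engineered dissipation removes. We also derive an exact receiver, an error-corrected link, and bounds on the effects of noise.

## I. Introduction

A network of bosonic qubits needs sources that place a chosen logical state in a chosen wave packet. Cat codes suit this task because their response to photon loss is simple and, with four components, correctable [1]. Such states can be prepared in a storage cavity and then released through a tunable coupler [2,3].

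Direct generation avoids the storage step. Goto *et al.* proposed a Kerr parametric oscillator with fixed output coupling [4], and Khanahmadi and Mølmer used engineered dissipation to emit two- and four-component cats [5]. Erneman *et al.* added control of the logical state [6]. Their noiseless pulse-shaping simulations give fidelities of $0.988$–$0.994$ with a best-fit cat and shape overlaps above $96\%$. The logical state is set by scanning drive parameters, and programmable error-correctable encodings are left open.

Other schemes entangle an atom with a travelling field and then measure the atom, so that the cat obtained depends on the outcome [7–10]. The closest of these to ours is the cavity-QED source of Kikura *et al.* [9]. Deterministic mapping of a qubit onto a stationary cat is also known, for nearly orthogonal coherent components [11].

In this work, we show that direct generation can be exact for every logical state and every cat size. The emitter is disentangled from the field by the drives alone. The pulses do not depend on the logical state, so the source also encodes unknown or entangled qubits. We further prove that the single-oscillator architecture of Refs. [4–6] cannot be exact, and that our source uses the smallest ancilla that can be.

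The construction builds on three earlier ideas: inverting the equations of motion to shape single photons [12,13], modelling a pulse as the output of a virtual cavity [14,15], and emitting a state of Schmidt rank $d$ sequentially from a $d$-level system [16,17]. Our contributions are an explicit Hamiltonian that does this for cat codes through a cavity of finite linewidth, and the matching impossibility results.

Section II gives the protocol and its optimality. Section III treats shaping, logical rotations, state transfer and noise, and Sec. IV concludes. The derivations are in the appendices. As in Ref. [6], we work within the rotating-wave and Markov approximations. All quoted values for our protocol follow from the formulas, without simulation.

## II. Flying cat qubits and generation protocol

### A. Cat qubits with $d$ components

Let $\alpha>0$, $N=\alpha^2$, $\omega=e^{2\pi i/d}$ and $\alpha_j=\omega^j\alpha$, with indices taken modulo $d\ge2$. The orthonormal cat states are

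$$
|C_k(\alpha)\rangle=\frac{1}{d\sqrt{P_k(N)}}\sum_{j}\omega^{-jk}|\alpha_j\rangle,\qquad
P_k(x)=e^{-x}\!\!\sum_{n\equiv k\ (\mathrm{mod}\ d)}\frac{x^n}{n!}. \tag{1}
$$

The two-component qubit is spanned by $|C_0\rangle,|C_1\rangle$ with $d=2$. The four-component qubit is spanned by $|C_0\rangle,|C_2\rangle$ with $d=4$.

We write $|\psi\rangle_v$ for the waveguide state with $|\psi\rangle$ in the normalized mode $v(t)$ and vacuum in all other modes. Its mean photon number is $\bar n$, and $F$ is the fidelity of the whole output with this state. Reference [6] instead reports the fidelity $\mathcal F$ within the mode, together with the photon numbers $n_v$ and $n_{\rm out}$ in the mode and in total. A union bound relates them:

$$
1-\mathcal F\le 1-F\le(1-\mathcal F)+(n_{\rm out}-n_v). \tag{2}
$$

### B. Generation protocol

A cavity mode $\hat a$ radiates through $\hat L=\sqrt\kappa\,\hat a$, with constant $\kappa$ and vacuum input. It is coupled to an emitter with levels $|0\rangle,\dots,|d-1\rangle$.

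Choose a continuously differentiable mode $v(t)$ on $[t_0,\infty)$ with $v(t_0)=0$. The case $t_0=-\infty$ is understood as a limit. Define

$$
R(t)=\int_t^\infty|v|^2dt',\qquad r(t)=R(t)-\frac{|v(t)|^2}{\kappa},\qquad x(t)=Nr(t). \tag{3}
$$

We call $v$ *admissible* if $r(t)>0$ at all times. This means that the remaining pulse energy always decays more slowly than it would from the undriven cavity. The function $r$ goes from $1$ to $0$.

The control Hamiltonian is

$$
\hat H(t)=i\big(g\,\hat a^\dagger\hat Q-g^*\hat a\,\hat Q^\dagger\big)+\delta\,\hat Q^\dagger\hat Q, \tag{4}
$$

with

$$
\hat Q=\sum_k q_k\,|k-1\rangle\langle k|,\qquad q_k=\sqrt{\frac{x\,P_{k-1}(x)}{P_k(x)}}, \tag{5}
$$

$$
g=\frac{\dot v+\kappa v/2}{\sqrt{\kappa r}},\qquad \delta=\frac{\operatorname{Im}(v^*\dot v)}{\kappa r}. \tag{6}
$$

The matrix $\hat Q$ represents an annihilation operator in the basis $|C_k(\sqrt x)\rangle$. The emitter therefore stands in for a storage cavity holding a shrinking cat. Equation (4) consists of $d$ sideband tones and level shifts, and the shifts vanish for real $v$.

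*Two-component generation—* For $d=2$ and real $v$,

$$
\hat H=ig\,\hat a^\dagger\Big(\sqrt{x\coth x}\;\hat\sigma_-+\sqrt{x\tanh x}\;\hat\sigma_+\Big)+\text{h.c.}, \tag{7}
$$

where $\hat\sigma_-=|0\rangle\langle1|$. Red and blue sideband couplings of this type have been realized with a parametrically modulated coupler [18].

For large $x$ the two amplitudes are nearly equal and produce a conditional displacement, which on its own leaves qubit and field entangled. Reducing the blue-to-red ratio as $\tanh x(t)$ removes this entanglement exactly. For $N\to0$, Eq. (7) becomes single-photon shaping [12,13].

### C. Characteristics of the emitted field

**Result 1.** *For every $d\ge2$, every $\alpha>0$ and every admissible $v$, Eqs. (4)–(6) implement*

$$
\sum_k b_k|k\rangle\,|0\rangle_a\,|\mathrm{vac}\rangle\;\longrightarrow\;|0\rangle\,|0\rangle_a\sum_k b_k|C_k(\alpha)\rangle_v \tag{8}
$$

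*for all coefficients $b_k$. Thus $F=1$, and the output occupies only the mode $v$. The field radiated up to a finite time $T$ already has $F\ge1-2\bar nR(T)$.*

Appendix A proves this without any adiabatic or large-amplitude approximation. It also extends the construction to superpositions of any $d$ distinct coherent states.

*Residual nonlinearities—* Set $\lambda=v/\sqrt{\kappa r}$ and $\hat D_p=\hat a^p-\lambda^p\hat Q^p$. These operators annihilate the state at all times. Result 1 therefore remains true after adding the Hamiltonian

$$
\hat D_1^\dagger\hat\chi\hat D_1-\frac K2\hat D_2^\dagger\hat D_2,\qquad \hat\chi=\sum_k\chi_k|k\rangle\langle k|, \tag{9}
$$

and the jump operator $\sqrt{\kappa_2}\hat D_2$, for any $\chi_k$, $K$ and $\kappa_2$.

The first term in Eq. (9) is the dispersive shift $\hat\chi\hat a^\dagger\hat a$ plus corrections to the same $d$ tones and level shifts. For $d=2$, $\hat D_2=\hat a^2-Nv^2/\kappa$. The second term is then the Kerr Hamiltonian of Ref. [6] with pump $\Omega=KNv^2/\kappa$, up to a constant. Likewise, the jump operator is equivalent to two-photon loss with a two-photon pump. Either source of Ref. [6] thus becomes exact when one sideband-driven qubit is added.

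### D. Limits on sources with fixed coupling

Consider any Markovian source made of the cavity and an ancilla, coupled to the waveguide only through $\sqrt\kappa\,\hat a$. Its initial state, time-dependent Hamiltonian and additional dissipation are arbitrary. Let the target be $|\psi\rangle=\sum_{j=0}^{d-1}c_j|\alpha_j\rangle$, with all $c_j\ne0$, in a continuous mode with $v(t_0)=0$.

**Result 2.** *(i) If $F=1$, then $r(t)\ge0$ at all times and the ancilla has at least $d$ levels.*

*(ii) Suppose there is no ancilla and $d=2$. For a time window $[t_1,t_2]$, put $\tau=t_2-t_1$, $m=N[1-R(t_1)]$, and*

$$
\Theta=\min_{t_1\le t\le t_2}\Big[\arccos e^{-2NR(t)}-\arccos e^{-2N|v(t)|^2/\kappa}\Big]. \tag{10}
$$

*If $m>0$ and $\Theta>0$, then*

$$
\frac{1-F}{F}\;\ge\;\min_j|c_j|^2\;\frac{(1-e^{-4m})\sin^2\Theta}{4\big[1+(\kappa\tau)^{-1/2}\big]^2}. \tag{11}
$$

The proof is in Appendix B. Part (i) shows that Result 1 uses the fewest possible levels. It also shows that Result 1 reaches every attainable smooth mode, except for the boundary case in which $r$ touches zero.

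A window as in part (ii) always exists, because $r$ is close to $1$ just after the pulse begins. The reason for the floor is that a lone oscillator must have amplitudes $\pm\alpha v(t)/\sqrt\kappa$ to radiate the right field. When $r>0$, these two states overlap more than the two fields that remain to be emitted, and no dynamics can make them more distinguishable.

## III. Analytical characterization of flying cat qubits

### A. Shaping the wave packet

For the symmetric mode $v=\tfrac12\sqrt\Gamma\operatorname{sech}(\Gamma t/2)$, we have $R=(1+e^{\Gamma t})^{-1}$ and $v^2=\Gamma R(1-R)$. It is admissible for $\Gamma\le\kappa$, with

$$
r=R\Big[1-\frac\Gamma\kappa(1-R)\Big],\qquad
g=\frac{\kappa-\Gamma(1-2R)}{2}\sqrt{\frac{\Gamma(1-R)}{\kappa-\Gamma(1-R)}}. \tag{12}
$$

At $\Gamma=\kappa$ this reduces to

$$
g=\frac\kappa2\operatorname{sech}\frac{\kappa t}{2},\qquad x=\frac{N}{(1+e^{\kappa t})^2}. \tag{13}
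$$

Since $x\coth x\le x+1$, both amplitudes in Eq. (7) then stay below $\tfrac12\kappa\sqrt{N+1}$.

An example with a finite starting time, $t\ge0$, is

$$
v=\frac{\kappa^{3/2}t}{\sqrt2}e^{-\kappa t/2},\qquad r=(1+\kappa t)e^{-\kappa t},\qquad g=\frac{\kappa}{\sqrt{2(1+\kappa t)}}. \tag{14}
$$

For comparison, let a single oscillator emit an even or odd two-component cat with $N\ge2$ in the sech mode. Equation (11) gives

$$
1-F>2.6\times10^{-3}\quad\text{for all }\Gamma\le\kappa/2,\qquad
\liminf_{\Gamma/\kappa\to0}\,(1-F)>0.1 . \tag{15}
$$

These floors hold for any nonlinearity, counterdiabatic drive or engineered dissipation. We do not claim that their constants are sharp. Our source has $F=1$ for the same targets.

### B. Logical rotations

Equation (8) is an isometry. Any logical gate can therefore be applied exactly as a gate on the bare emitter, before the sidebands are switched on. For $d=2$, the emitter state $\cos\frac\theta2|0\rangle+e^{i\varphi}\sin\frac\theta2|1\rangle$ yields the cat qubit with the same Bloch angles. The mode $v$ is the same for every logical state.

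Rotations are also possible during emission, the regime emphasized in Ref. [6]. A fast pulse $e^{-i\theta\hat\sigma_x/2}$ on the qubit at time $t$ performs the corresponding logical $X$ rotation with

$$
F\ge\frac{1-e^{-4x(t)}}{1-e^{-4N}}\ge1-e^{-4x(t)} \tag{16}
$$

for every angle and input state (Appendix C). At $x=2$ the error is below $3.4\times10^{-4}$, however many photons have already left.

### C. Capture and error-corrected transfer

Let $v$ be real and even in time, and let the line have transmissivity $\eta=1-\epsilon$. The receiver is a copy of the source, starting in $|0\rangle|0\rangle_a$ and driven with $g(-t)$ and $x=\eta Nr(-t)$. It absorbs the pulse without reflection. The link between the two emitters has the exact Kraus operators

$$
\hat A_\ell=\sum_kA_{\ell k}|k-\ell\rangle\langle k|,\qquad
A_{\ell k}=\sqrt{\frac{P_{k-\ell}(\eta N)\,P_\ell(\epsilon N)}{P_k(N)}} . \tag{17}
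$$

This is the known loss channel of a cat code [19,20], here realized between two $d$-level systems with no storage cavities.

For $d=4$, encode the qubit in levels $0$ and $2$. The receiver measures whether its level is odd and, if so, raises it by one modulo four. The entanglement fidelity is

$$
F_e=\tfrac14(A_{00}+A_{02})^2+\tfrac14(A_{10}+A_{12})^2 . \tag{18}
$$

The first positive root of $\tan N=-\tanh N$ is $N\simeq2.365$. At this cat size,

$$
1-F_e=\frac{N^2}{4}\Big(\frac{P_0}{P_2}+\frac{P_2}{P_0}\Big)\epsilon^2+O(\epsilon^3)\simeq2.9\,\epsilon^2, \tag{19}
$$

with $P_k=P_k(N)$. For $1\%$ loss the error is about $3\times10^{-4}$. A two-component cat of the same size gives about $2.4\times10^{-2}$, and a vacuum/single-photon qubit gives $5\times10^{-3}$.

### D. Effect of noise on the encoding

*Internal photon loss—* Suppose the sending cavity has an extra loss rate $\kappa_1$, and replace $\kappa$ by $\kappa+\kappa_1$ in the controls. Result 1 then holds for the combined output of the two ports. The waveguide receives exactly the target state after a pure-loss channel with $\eta=\kappa/(\kappa+\kappa_1)$. The mode is undistorted, and Eq. (19) applies to this loss too.

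*General decoherence—* For any additional jump operators $\hat L_\mu$ and unchanged controls, Appendix D proves

$$
1-F\le\int dt\sum_\mu\langle\hat L_\mu^\dagger\hat L_\mu\rangle_{\rm ideal}. \tag{20}
$$

Take $d=2$, the mode in Eq. (14), and $\bar n\ge1$. Include cavity loss $\sqrt{\kappa_1}\hat a$, cavity dephasing $\sqrt{\kappa_\phi}\hat a^\dagger\hat a$, qubit decay $\sqrt{\gamma_1}\hat\sigma_-$, and qubit dephasing $\sqrt{\gamma_\phi}|1\rangle\langle1|$. Every logical state then satisfies

$$
1-F\le\frac{\kappa_1\bar n+\kappa_\phi(\bar n+\tfrac12)+(\gamma_1+\gamma_\phi)\,[1+2\ln(2\bar n)]}{\kappa}. \tag{21}
$$

For $\bar n=4$, either cavity noise alone at $1\%$ of $\kappa$ leaves $F\ge0.955$. This is the level found numerically in Ref. [6], now guaranteed for every logical state.

The emitter adds errors of its own, which the cat code does not correct. Their bound grows only logarithmically with cat size. It is $0.52\%$ for $\bar n=4$ and $\gamma_1+\gamma_\phi=10^{-3}\kappa$.

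## IV. Summary

A fixed-coupling cavity and a sideband-driven $d$-level emitter generate arbitrary $d$-component flying cat states exactly, in every admissible temporal mode. No smaller ancilla suffices, and no such source can emit these states exactly in a mode that violates $r\ge0$. The same device works as a receiver, and with four levels it gives a link whose infidelity is quadratic in the photon loss.

The remaining errors come from decoherence, control imperfections and terms outside the rotating-wave model. A natural next step is to use additional levels to detect emitter errors during the pulse.

## Appendix A: Exact solution

### 1. Emitter states

Define

$$
|u_j(x)\rangle=\sum_k\omega^{jk}\sqrt{P_k(x)}\,|k\rangle . \tag{A1}
$$

Equation (5) gives $q_k\sqrt{P_k}=\sqrt{xP_{k-1}}$. Since $P_k'=P_{k-1}-P_k$, we also have $2x\,\partial_x\sqrt{P_k}=(q_k^2-x)\sqrt{P_k}$. With $x=Nr$, these relations become

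$$
\hat Q|u_j\rangle=\sqrt r\,\alpha_j|u_j\rangle,\qquad
2r\,\partial_r|u_j\rangle=\big(\hat Q^\dagger\hat Q-r|\alpha_j|^2\big)|u_j\rangle . \tag{A2}
$$

The couplings $q_k$ stay finite as $x\to0$, where $q_k^2\to k$ for $k=0,\dots,d-1$.

### 2. Coherent branches

Let $\hat G(t,t')$ be the propagator generated by $-i\hat H-\frac12\hat L^\dagger\hat L$. The amplitude for photons emitted at times $t_1<\dots<t_n<t$ is

$$
\hat G(t,t_n)\hat L\cdots\hat L\,\hat G(t_1,t_0)|\phi(t_0)\rangle .
$$

Suppose a source vector obeys

$$
\hat L|\phi\rangle=\xi(t)|\phi\rangle,\qquad
|\dot\phi\rangle=\big(-i\hat H-\tfrac12\hat L^\dagger\hat L+\tfrac12|\xi|^2\big)|\phi\rangle . \tag{A3}
$$

The amplitude then equals $e^{-\frac12\int_{t_0}^t|\xi|^2}\xi(t_1)\cdots\xi(t_n)|\phi(t)\rangle$. Hence the joint state is $|\phi(t)\rangle|\xi\rangle_{<t}$, where $|\xi\rangle_{<t}$ is the coherent field with amplitude $\xi$ up to time $t$.

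We verify Eq. (A3) for

$$
|\phi_j\rangle=|u_j(x)\rangle|\beta_j\rangle_a,\qquad \beta_j=\alpha_jv/\sqrt\kappa,\qquad \xi_j=\alpha_jv .
$$

The first condition is immediate. Equation (A2) implies $\hat a|\phi_j\rangle=\lambda\hat Q|\phi_j\rangle$, so the right side of the second condition is

$$
\Big[\big(g\sqrt r\,\alpha_j-\tfrac\kappa2\beta_j\big)\hat a^\dagger-(g^*\lambda+i\delta)\hat Q^\dagger\hat Q+\tfrac12|\alpha_jv|^2\Big]|\phi_j\rangle . \tag{A4}
$$

Direct differentiation, again with Eq. (A2), gives the left side:

$$
\Big[\dot\beta_j\hat a^\dagger+\frac{\dot r}{2r}\hat Q^\dagger\hat Q-\frac{|\alpha_j|^2}{2}\Big(\dot r+\frac1\kappa\frac{d|v|^2}{dt}\Big)\Big]|\phi_j\rangle . \tag{A5}
$$

The coefficients of $\hat a^\dagger$ agree by the definition of $g$. The scalar terms agree because $\dot r=-|v|^2-\kappa^{-1}d|v|^2/dt$. Finally,

$$
g^*\lambda=\frac{v\dot v^*+\kappa|v|^2/2}{\kappa r}=-\frac{\dot r}{2r}-i\delta,
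$$

so the coefficients of $\hat Q^\dagger\hat Q$ agree.

By linearity, the joint state is

$$
|\Psi(t)\rangle=\sum_jc_j\,|u_j(x)\rangle|\beta_j\rangle_a|\xi_j\rangle_{<t}. \tag{A6}
$$

Initially $x=N$ and $\beta_j=0$. As $t\to\infty$, $x\to0$ and $\beta_j\to0$, so $|u_j\rangle\to|0\rangle$ for every $j$. Thus $|u_j(N)\rangle$ is mapped to $|\alpha_j\rangle_v$. A discrete Fourier transform in $j$ gives Eq. (8).

Each $\hat D_p$ annihilates each $|\phi_j\rangle$. The terms in Eq. (9) therefore leave Eq. (A3) unchanged, and the jump $\hat D_2$ never occurs.

At time $T$, coherent-state overlaps and $x+|\beta_j|^2=NR$ give

$$
\langle0|\langle0|_a\langle\psi|_v\,\Psi(T)\rangle=\sqrt{e^xP_0(x)}\;\langle\psi|(1-R)^{\hat n}|\psi\rangle\ge1-\bar nR ,
$$

where we used $e^xP_0(x)\ge1$ and $(1-R)^n\ge1-nR$. This proves the finite-time bound.

### 3. General superpositions

The verification above used only Eq. (A2). For any distinct amplitudes $\alpha_0,\dots,\alpha_{d-1}$, let $\hat W(r)$ be a smooth isometry from the emitter space onto $\operatorname{span}\{|\sqrt r\alpha_j\rangle\}$. Multiplying it by a unitary that solves a linear differential equation, we can arrange $\hat W^\dagger\partial_r\hat W=0$.

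Set $\hat Q=\hat W^\dagger\hat a\hat W$ and $|u_j\rangle=\hat W^\dagger|\sqrt r\alpha_j\rangle$. The span is invariant under $\hat a$, so $\hat a\hat W=\hat W\hat Q$. This gives the first relation in Eq. (A2). The second follows by applying $\hat W^\dagger$ to

$$
2r\,\partial_r\big(\hat W|u_j\rangle\big)=(\hat a^\dagger\hat a-r|\alpha_j|^2)\hat W|u_j\rangle .
$$

The differences $|u_i\rangle-|u_j\rangle$ vanish as $r\to0$, so the emitter again decouples exactly.

## Appendix B: Limits on fixed-coupling sources

### 1. Conditional source states

Purify the initial state and all additional dissipation with an environment. The final joint state can be written as

$$
|\Psi\rangle=\sqrt F\,|\psi\rangle_v|E\rangle+|\Psi_\perp\rangle,\qquad\|\Psi_\perp\|^2=1-F,
$$

where the unit vector $|E\rangle$ describes the source and environment. The evolution after time $t$ is an isometry $\hat V_t$. It acts on neither the field nor the environment modes from before $t$.

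Choose $t_1$ with $R(t_1)<1$. The states $|\xi_j\rangle_{<t_1}$ are linearly independent, so their span contains dual vectors with $\langle w_i|\xi_j\rangle_{<t_1}=\delta_{ij}/c_j$. Put

$$
\varepsilon=\sqrt{1-F}\,\max_j\|w_j\| .
$$

For $t\ge t_1$, define $|\phi_j(t)\rangle$ by projecting the early field in $|\Psi(t)\rangle$ onto $\langle w_j|$, and the field in $[t_1,t]$ onto $\langle\xi_j|$. Then

$$
\big\|\hat V_t|\phi_j(t)\rangle-\sqrt F\,|\xi_j\rangle_{>t}|E\rangle\big\|\le\varepsilon . \tag{B1}
$$

Projection onto a coherent field adds $\xi_j^*\hat L-\frac12\hat L^\dagger\hat L-\frac12|\xi_j|^2$ to the otherwise norm-preserving generator. Therefore

$$
\frac{d}{dt}\|\phi_j\|^2=-\kappa\|(\hat a-\beta_j)\phi_j\|^2 .
$$

The norm squared lost between $t_1$ and $t_2$ is the weight of $\langle w_j|\Psi\rangle$ orthogonal to $|\xi_j\rangle_{[t_1,t_2]}$. Only $|\Psi_\perp\rangle$ contributes to that weight, so

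$$
\kappa\int_{t_1}^{t_2}\|(\hat a-\beta_j)\phi_j\|^2dt\le\varepsilon^2 . \tag{B2}
$$

### 2. Exact emission

If $F=1$, Eq. (B2) shows that $|\phi_j\rangle=|\beta_j\rangle|e_j\rangle$ for almost all $t>t_1$. Here $|e_j\rangle$ belongs to the ancilla and the past environment.

Project the past environment onto a vector that has nonzero weight $p$ in $|E\rangle$. This leaves ancilla vectors $|e_j'\rangle$. Since $\hat V_t$ preserves inner products, Eq. (B1) gives

$$
\langle e_i'|e_j'\rangle=p\,\frac{\langle\xi_i|\xi_j\rangle_{>t}}{\langle\beta_i|\beta_j\rangle}
=p\exp\!\Big[r(t)\Big(\alpha_i^*\alpha_j-\tfrac12|\alpha_i|^2-\tfrac12|\alpha_j|^2\Big)\Big]. \tag{B3}
$$

The modulus is $p\,e^{-r|\alpha_i-\alpha_j|^2/2}$, so the Cauchy–Schwarz inequality requires $r\ge0$. By continuity this holds at all times after the pulse begins, and before that $r=1$.

Just after the pulse begins, $r>0$. Equation (B3) is then proportional to the Gram matrix of $d$ distinct coherent states, which has rank $d$. The ancilla therefore has at least $d$ levels, which proves part (i).

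### 3. Fidelity floor

For $d=2$, the early fields have overlap $e^{-2m}$, so

$$
\varepsilon^2=\frac{1-F}{\min_j|c_j|^2\,(1-e^{-4m})}.
$$

Let $y_j$ be the norm of the part of $|\phi_j\rangle$ orthogonal to $|\beta_j\rangle$. We have $(\hat a-\beta)^\dagger(\hat a-\beta)\ge1-|\beta\rangle\langle\beta|$. By Eq. (B2), there is thus a time $t$ in the window with $y_0^2+y_1^2\le2\varepsilon^2/\kappa\tau$, and hence $y_0+y_1\le2\varepsilon/\sqrt{\kappa\tau}$.

Let $\Lambda$ be the channel from the oscillator at this time to the later field. Without an ancilla, the remaining part of $|\phi_j\rangle$ is $|\beta_j\rangle$ times a vector of the past environment. Its image under $\hat V_t$ is proportional to a purification of $\Lambda(|\beta_j\rangle\langle\beta_j|)$. By Eq. (B1), that image lies within $\varepsilon+y_j$ of $\sqrt F|\xi_j\rangle_{>t}|E\rangle$.

We use the Bures angle, which is the arccosine of the root fidelity. It is a metric and does not increase under channels [21]. The angle $B_j\in[0,\pi/2]$ between $\Lambda(|\beta_j\rangle\langle\beta_j|)$ and $|\xi_j\rangle_{>t}$ therefore satisfies

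$$
\sin B_j\le(\varepsilon+y_j)/\sqrt F .
$$

The triangle inequality and contractivity give

$$
\arccos e^{-2NR(t)}\le B_0+B_1+\arccos e^{-2N|v(t)|^2/\kappa},
$$

so $B_0+B_1\ge\Theta$. Since $0<\Theta\le\pi/2$,

$$
\sin\Theta\le\sin B_0+\sin B_1\le\frac{2\varepsilon}{\sqrt F}\big[1+(\kappa\tau)^{-1/2}\big].
$$

Squaring proves Eq. (11).

### 4. The sech mode

For even and odd cats with $N\ge2$, $|c_j|^2\ge[2(1+e^{-4})]^{-1}>0.49$. Let $\Gamma\le\kappa/2$, and choose the window in which $\nu=NR$ falls from $1$ to $1/4$. Then $m\ge1$. From $v^2\le\Gamma R$ we obtain $\kappa\tau\ge2\ln4$ and $Nv^2/\kappa\le\nu/2$.

It follows that $\Theta\ge\min_\nu h(\nu)$, where $h(\nu)=\arccos e^{-2\nu}-\arccos e^{-\nu}$. This function increases for $\nu<\frac12\ln3$ and decreases afterwards. Both $h(1/4)$ and $h(1)$ exceed $0.24$. Equation (11) now gives the first bound in Eq. (15).

For the second bound, choose a window ending at $t=0$ with $\Gamma\tau\to0$ and $\kappa\tau\to\infty$. The right side of Eq. (11) tends to $\min_j|c_j|^2(1-e^{-2N})^2/4$, which exceeds $0.118$.

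## Appendix C: Rotation and transfer

Equations (1) and (A1) show that the map $|u_j(N)\rangle\mapsto|u_j(x)\rangle|\omega^j\sqrt{N-x}\rangle$ is the isometry

$$
\hat U|k\rangle=\sum_\ell\sqrt{\frac{P_{k-\ell}(x)P_\ell(N-x)}{P_k(N)}}\;|k-\ell\rangle\,|C_\ell(\sqrt{N-x})\rangle . \tag{C1}
$$

### 1. Rotation during emission

The state in Eq. (A6) has the form of Eq. (C1), with the cavity and emitted field together forming the second mode. For $d=2$, we have $4P_0(x)P_1(x)=1-e^{-4x}$, and hence

$$
\hat U^\dagger\hat\sigma_x\hat U=f\hat\sigma_x,\qquad f^2=\frac{1-e^{-4x}}{1-e^{-4N}} .
$$

For any input $|b\rangle$, the overlap of $e^{-i\theta\hat\sigma_x/2}\hat U|b\rangle$ with $\hat Ue^{-i\theta\hat\sigma_x/2}|b\rangle$ has real part $\cos^2\frac\theta2+f\sin^2\frac\theta2\ge f$. The remaining evolution takes the second state to the rotated target and cannot reduce the fidelity. This proves Eq. (16).

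### 2. Capture and correction

The joint propagator is a time-ordered product of factors $\exp(-i\hat Hdt+\hat L\,d\hat B^\dagger-\hat L^\dagger d\hat B)$, where $d\hat B$ is the field increment. Its inverse has the same form with $-\hat H(-t)$ and $-\hat L$, acting on the time-reflected field.

For real $v$ we have $\delta=0$. Both minus signs are then removed by $\hat a\to-\hat a$, which preserves the cavity vacuum. The receiver of Sec. III C therefore inverts Eq. (8) at amplitude $\sqrt\eta\,\alpha$.

Loss maps $|\alpha_j\rangle$ to $|\sqrt\eta\,\alpha_j\rangle|\sqrt\epsilon\,\alpha_j\rangle$. The whole link is thus Eq. (C1) with $x=\eta N$, and tracing out the lost mode gives Eq. (17).

After correction, the branches $\ell=0,1$ are diagonal on the code space, while $\ell=2,3$ are traceless. This gives Eq. (18). Using $\sum_\ell A_{\ell k}^2=1$,

$$
1-F_e=\tfrac14\sum_{\ell=0,1}(A_{\ell0}-A_{\ell2})^2+\tfrac12\sum_{\ell=2,3}(A_{\ell0}^2+A_{\ell2}^2).
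$$

With $q_k$ and $P_k$ evaluated at $N$, the small-loss expansions are

$$
A_{0k}=1-\tfrac12\epsilon q_k^2+O(\epsilon^2),\qquad A_{1k}=\sqrt\epsilon\,\big[q_k+O(\epsilon)\big],
$$

$$
A_{2k}^2=\frac{\epsilon^2N^2P_{k-2}}{2P_k}+O(\epsilon^3),\qquad A_{3k}^2=O(\epsilon^3).
$$

For $d=4$, $2e^NP_{0,2}=\cosh N\pm\cos N$ and $2e^NP_{1,3}=\sinh N\pm\sin N$. Hence $q_0=q_2$ exactly when $\tan N=-\tanh N$. The first sum is then $O(\epsilon^3)$, and the second gives Eq. (19).

## Appendix D: Noise bound

Work in the interaction picture of the ideal joint evolution, where the ideal state $|\Psi\rangle$ is constant. Put $\hat M=\sum_\mu\hat L_\mu^\dagger\hat L_\mu$. The component with no noise jumps obeys $\partial_t|\tilde\Psi\rangle=-\frac12\hat M|\tilde\Psi\rangle$, and the noisy state satisfies $\hat\rho\ge|\tilde\Psi\rangle\langle\tilde\Psi|$.

For $|z\rangle=|\Psi\rangle-|\tilde\Psi\rangle$, differentiation gives

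$$
\frac{d}{dt}\Big(\operatorname{Re}\langle\Psi|z\rangle+\tfrac12\|z\|^2\Big)=\tfrac12\langle\Psi|\hat M|\Psi\rangle-\tfrac12\langle z|\hat M|z\rangle\le\tfrac12\langle\Psi|\hat M|\Psi\rangle .
$$

Let $I=\int\langle\Psi|\hat M|\Psi\rangle dt$. Integration yields $\operatorname{Re}\langle\Psi|\tilde\Psi\rangle\ge1-I/2$, and hence $F\ge1-I$. This is Eq. (20).

Now take $d=2$ and put $s=|v|^2/\kappa$, so that $s\le1$ and $\int s\,dt=1/\kappa$. Equation (A6) gives $\langle\hat a^\dagger\hat a\rangle=\bar ns$ and $\langle\hat a^{\dagger2}\hat a^2\rangle=N^2s^2$. Cavity loss therefore contributes $\kappa_1\bar n/\kappa$.

Subtracting a real number from a Hermitian jump operator does not change the master equation. Cavity dephasing thus contributes at most $\kappa_\phi\int\operatorname{Var}(\hat a^\dagger\hat a)\,dt$. Since $\bar n\ge N\tanh N$ and $N^2\operatorname{sech}^2N<\frac12$,

$$
\operatorname{Var}(\hat a^\dagger\hat a)=\bar ns+(N^2-\bar n^2)s^2\le(\bar n+\tfrac12)s .
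$$

By Eq. (C1), the excited population of the qubit equals the odd-photon probability of the target attenuated by $r$. It is therefore at most $\min(1,\bar nr)$. For the mode in Eq. (14), $r\le2e^{-(1+\kappa t)/2}$, so for $\bar n\ge1$,

$$
\int_0^\infty\min(1,\bar nr)\,dt\le\frac{1+2\ln(2\bar n)}{\kappa}.
$$

Adding the contributions proves Eq. (21).
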